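\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Mod}{mod}

\begin{document}

\title[Strongly and ultra strongly quasihereditary algebras]{The tilting modules of strongly and ultra strongly quasihereditary algebras}
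\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16W70. Secondary 16S50, 16G20.}
\keywords{Quasihereditary algebras, tilting modules, Ringel duality, skew shapes}

\begin{abstract}
Conde described the injective and the tilting modules over an ultra strongly quasihereditary algebra. We extend this description to all right strongly quasihereditary algebras and determine exactly which multiplicities occur. We then classify the ultra strongly quasihereditary algebras and, over an algebraically closed field, list those which are Ringel selfdual.
\end{abstract}

\maketitle

\section{Introduction}

The quasihereditary algebras of Cline, Parshall and Scott (\cite{CPS}) provide a ring theoretic model for highest weight categories. Each of them has standard modules $\Delta(x)$, costandard modules $\nabla(x)$ and, by work of Ringel (\cite{R91}), indecomposable tilting modules $T(x)$. The latter are built by iterated extensions, and their structure is usually hard to determine.

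An exception is the Auslander-Dlab-Ringel algebra (ADR algebra) of a finite-dimensional algebra (\cite{Aus}, \cite{DR89}). Write $Q_x$ for the injective hull of $\nabla(x)$. In \cite{C}, Conde showed that ADR algebras satisfy
\begin{enumerate}
\item[(A1)] every nonzero $\Rad\Delta(x)$ is standard;
\item[(A2)] $Q_x$ has a $\Delta$-filtration whenever $\Delta(x)$ is simple.
\end{enumerate}
She called a quasihereditary algebra with these properties \emph{ultra strongly quasihereditary}. By her main theorem (\cite[Theorem 5.5, Proposition 5.8]{C}), the labels of such an algebra split into chains $x_1<\dots<x_l$ for which
\begin{equation}\label{eq:chain}
0\subset T(x_1)\subset\dots\subset T(x_l)=Q_{x_1},\qquad Q_{x_k}\cong Q_{x_1}/T(x_{k-1}),
\end{equation}
where $T(x_0):=0$, and $Q_{x_1}$ has no other $\nabla$-filtration.

Conde later showed that, in the presence of (A2), it suffices to ask in (A1) that $\Rad\Delta(x)$ has a $\Delta$-filtration (\cite[\S2.5.1]{Cth}, see \cite[\S2.2]{CE}). This weaker condition defines the \emph{right strongly quasihereditary} algebras of \cite{R10}. Conde and Erdmann computed the Ringel dual of an ADR algebra under rigidity assumptions, and proved that the Ringel selfdual ADR algebras are those of selfinjective Nakayama algebras (\cite{CE}). Other ultra strongly quasihereditary algebras were studied in \cite{ES} and \cite{KK}. The most general construction is due to Coulembier (\cite{Cou}), who attached a quasihereditary algebra $\mathcal{A}(A,\mathbf{I})$ to a suitable system of ideals $\mathbf{I}$ in an algebra $A$, and found its tilting modules and its Ringel dual.

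In this paper we drop (A2) altogether and keep only the weak form of (A1). Let $B$ be right strongly quasihereditary, with simple modules $L_1,\dots,L_N$ ordered in the natural way. Put $d_x:=\dim\End_B(L_x)$ and define $N\times N$ matrices by
\[
r_{xy}:=(\Rad\Delta(x):\Delta(y)),\qquad q_{yx}:=r_{xy}d_y/d_x.
\]
The kernel of the epic $T(x)\to\nabla(x)$ is a tilting module; let $t_{xy}$ be the multiplicity of $T(y)$ in it. Thus $(1-r)^{-1}$ is the decomposition matrix of $B$, and $(1-t)^{-1}$ has entries $(T(x):\nabla(y))$. The following combines Proposition~\ref{prop:local} with Theorems~\ref{thm:trees} and~\ref{thm:range}.

\begin{thmA}
Let $B$ be a right strongly quasihereditary algebra over a field $K$.
\begin{enumerate}
\item In any $\nabla$-filtration of $T(x)$ the terms are tilting, and in any $\nabla$-filtration of $Q_x$ the quotients by the terms are injective. The sequences of modules which occur are given by the enumerations of two rooted trees, built from $t$ and $q$ respectively. The filtration is unique exactly when the tree does not branch.
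\item With $c:=(1-q)^{-1}(1-t)$, there is an exact sequence
\[
0\longrightarrow\bigoplus_{y:\,c_{xy}<0}T(y)^{-c_{xy}}\longrightarrow\bigoplus_{y:\,c_{xy}>0}T(y)^{c_{xy}}\longrightarrow Q_x\longrightarrow0.
\]
\item Every indecomposable injective module with a $\Delta$-filtration has a unique $\nabla$-filtration, and this satisfies \eqref{eq:chain}.
\item For all $y<x$ we have:
\begin{enumerate}
\item[(C1)] if $r_{xz}=0$ for all $y<z<x$, then $r_{xy}\leq t_{xy}$;
\item[(C2)] if $t_{zy}=0$ for all $y<z<x$, then $t_{xy}\leq r_{xy}$.
\end{enumerate}
\end{enumerate}
Conversely, any two strictly lower triangular matrices $r$, $t$ of nonnegative integers satisfying \textup{(C1)} and \textup{(C2)} come from a right strongly quasihereditary $K$-algebra.
\end{thmA}

Conde's theorem is the case in which $t=r=q^{\mathsf T}$ has all row and column sums at most one. Parts (1) to (3) rest on standard approximation arguments, and (1) fails for every quasihereditary algebra which is not right strongly quasihereditary. Part (4) and its converse say precisely how much the decomposition matrix determines about the $\nabla$-multiplicities of the tilting modules.

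Our second result (Theorems~\ref{thm:char} and~\ref{thm:class}) identifies all the algebras for which the conclusion of Conde's theorem holds. The Ringel dual of $B$ is denoted by $\R(B)$.

\begin{thmB}
For a quasihereditary algebra $B$ the following are equivalent:
\begin{enumerate}
\item $B$ is ultra strongly quasihereditary;
\item every $Q_x$ is the quotient of an injective tilting module by a tilting submodule;
\item both $B$ and $\R(B)\op$ satisfy \textup{(A1)};
\item there is a label-preserving Morita equivalence between $B$ and $\mathcal{A}(A,\mathbf{I})\op$, for some complete system of ideals $\mathbf{I}$ in an algebra $A$.
\end{enumerate}
Once the labels are totally ordered, the pair $(A,\mathbf{I})$ is unique up to isomorphism.
\end{thmB}

So Coulembier's examples exhaust the class. Finally we turn to Ringel selfduality. Deciding it is open in general (see \cite{BCKK}); for hereditary algebras see the recent work of Cruz (\cite{Cruz}). Theorem~\ref{thm:twosided} and Corollary~\ref{cor:selfdual} extend the answer of Conde and Erdmann from ADR algebras to all ultra strongly quasihereditary algebras, provided the field is algebraically closed.

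\begin{thmC}
Let $K$ be algebraically closed. The connected basic algebras $B$ such that $B$ and $B\op$ are both ultra strongly quasihereditary are classified by the connected planar and cylindric skew shapes, and Ringel duality is the reflection $(i,j)\mapsto(-j,-i)$. A connected basic ultra strongly quasihereditary algebra is Ringel selfdual if and only if it belongs to this list and its skew diagram is a translate of its reflection.
\end{thmC}

The paper is organised as follows. Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:tilting} describes the injective and the tilting modules, and Section~\ref{sec:range} determines the possible pairs $(r,t)$. Theorem B is proved in Section~\ref{sec:usq}. In Section~\ref{sec:dual} we present the algebras of Theorem C by quiver and relations and prove that theorem.

\section{Preliminaries}\label{sec:prelim}

Algebras and modules are finite-dimensional over a field $K$. Modules are left modules unless stated otherwise, $D$ is the standard duality, and maps and paths are composed from right to left.

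\subsection{Quasihereditary algebras}
Our references are \cite{DR92} and \cite{R91}. Refining the order of a quasihereditary algebra $B$ changes neither the standard nor the costandard modules, so we take the labelling set to be $\Phi=\{1<\dots<N\}$. Let $P_x$ be the projective cover of $L_x$. The modules $L_x$, $\Delta(x)$ and $\nabla(x)$ have the same endomorphism algebra, a division algebra of dimension $d_x$.

Write $\F(\Theta)$ for the category of modules filtered by a set of modules $\Theta$. The modules in $\F(\Delta)\cap\F(\nabla)$ are called \emph{tilting}. Let $M_{\leq x}$ be the largest submodule of $M$ whose composition factors have labels at most $x$, and put $M_{<x}:=M_{\leq x-1}$. These submodules are respected by all morphisms. We use the following facts freely.
\begin{enumerate}
\item[(Q1)] A module $M$ lies in $\F(\Delta)$ if and only if $\Ext^1_B(M,\nabla(x))=0$ for all $x$, and dually. Moreover $\Ext_B^k(\F(\Delta),\F(\nabla))=0$ for $k\geq1$. In particular, $\F(\nabla)$ is closed under summands and under cokernels of monics.
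\item[(Q2)] For $M\in\F(\Delta)$ and $M'\in\F(\nabla)$,
\[
\dim\Hom_B(M,M')=\textstyle\sum_z(M:\Delta(z))(M':\nabla(z))\,d_z.
\]
\item[(Q3)] For $M\in\F(\nabla)$, the module $M_{\leq x}/M_{<x}$ is a direct sum of copies of $\nabla(x)$. If the labels of a $\nabla$-filtration of $M$ increase strictly from the bottom to the top, then its nonzero terms are the nonzero $M_{\leq x}$.
\item[(Q4)] The indecomposable tilting modules $T(x)$ fit into exact sequences
\[
0\longrightarrow Y(x)\longrightarrow T(x)\xrightarrow{\ \psi_x\ }\nabla(x)\longrightarrow0,\qquad Y(x)=T(x)_{<x}\in\F(\nabla).
\]
By (Q1) and the horseshoe lemma, every $M\in\F(\nabla)$ is a quotient of $\bigoplus_zT(z)^{(M:\nabla(z))}$ by a module in $\F(\nabla)$.
\item[(Q5)] Let $T:=\bigoplus_xT(x)$. The \emph{Ringel dual} $\R(B):=\End_B(T)\op$ is quasihereditary for the reverse order. The functor $\Hom_B(T,-)$ is exact and fully faithful on $\F(\nabla)$, and it sends $T(x)$ and $\nabla(x)$ to the projective and the standard module with label $x$. If $B$ is basic, then $\R(\R(B))\cong B$, with the same labels.
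\end{enumerate}
Each of the families $[\nabla(x)]$, $[T(x)]$, $[Q_x]$ is a basis of the Grothendieck group of $\Mod B$. We put $Z(x):=Q_x/\nabla(x)$. The next lemma is a variant of \cite[Lemma 5.4]{C}.

\begin{lem}\label{lem:peel}
Let $B$ be quasihereditary and let $M'\subseteq M$ be $B$-modules.
\begin{enumerate}
\item If $M$ is tilting, $M'\in\F(\nabla)$ and $M/M'\cong\nabla(x)$, then $M\cong T(x)\oplus X$ and $M'\cong Y(x)\oplus X$ for some $X$.
\item If $M$ is injective and $M'\cong\nabla(x)$, then $M\cong Q_x\oplus X$ and $M/M'\cong Z(x)\oplus X$ for some $X$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $p:M\to\nabla(x)$ be the given epic. By (Q1) there are maps $u$, $v$ with $pu=\psi_x$ and $\psi_xv=p$. As $\psi_xvu=\psi_x$, the endomorphism $vu$ of $T(x)$ is not nilpotent, so it is invertible. Take $X=\Ker v$. For (2), split off an injective hull of $M'$.
\end{proof}

\subsection{Right strongly quasihereditary algebras}
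The following characterisations are well known.

\begin{lem}\label{lem:strong}
For a quasihereditary algebra $B$ the following are equivalent:
\begin{enumerate}
\item $B$ is right strongly quasihereditary;
\item $\F(\Delta)$ is closed under submodules;
\item every $Z(x)$ is injective;
\item every $Y(x)$ is tilting.
\end{enumerate}
\end{lem}
\begin{proof}
The equivalence of (1), (2) and (3) is \cite[Lemma 4.1*]{DR92} (see also \cite[Theorem 4.3]{C}), and (2) clearly implies (4). Assume (4). Then $\Ext^2_B(\nabla(x),\nabla(y))=0$ for all $x$, $y$, so $\Ext^1_B(\F(\nabla),Z(y))=0$. The embedding of $Z(y)$ in its injective hull has cokernel in $\F(\nabla)$, hence it splits.
\end{proof}

For such an algebra, $Y(x)\cong\bigoplus_yT(y)^{t_{xy}}$ by the definition of $t$. The matrix $q$ plays the dual role:
\begin{equation}\label{eq:q}
Z(y)\cong\bigoplus_xQ_x^{q_{yx}}.
\end{equation}
Indeed, $\Hom_B(L_x,Z(y))\cong\Ext^1_B(L_x,\nabla(y))\cong\Hom_B(\Rad\Delta(x),\nabla(y))$, and the last space has dimension $r_{xy}d_y=q_{yx}d_x$.

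We shall recognise quasihereditary algebras by a criterion from \cite[\S4]{R10}.

\begin{lem}\label{lem:recognise}
Let $C$ be an algebra with simple modules $L_1,\dots,L_N$. Suppose that for each $y$ there is an exact sequence $0\to P''\to P'\to W_y\to0$, where $P'$ is projective, $P''$ is a direct sum of modules $P_x$ with $x>y$, the top of $W_y$ is $L_y$, and $\Rad W_y=(W_y)_{<y}$. Then $C$ is quasihereditary with $\Delta(y)=W_y$, and $C\op$ is right strongly quasihereditary.
\end{lem}
\begin{proof}
After cancelling a summand we have $P'=P_y$. The hypotheses then give $W_y=\Delta(y)$, and $P_y\in\F(\Delta)$ by descending induction on $y$. The last claim follows from Lemma~\ref{lem:strong}(3).
\end{proof}

\section{The injective and the tilting modules}\label{sec:tilting}

We first show that \eqref{eq:chain} can be tested on one injective module at a time, over an arbitrary quasihereditary algebra.

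\begin{prop}\label{prop:local}
Let $B$ be quasihereditary and let $Q$ be an indecomposable injective $B$-module. The following are equivalent:
\begin{enumerate}
\item $Q$ has a unique $\nabla$-filtration $0=M_0\subset\dots\subset M_l=Q$, and there are labels $x_1<\dots<x_l$ with
\[
M_k/M_{k-1}\cong\nabla(x_k),\qquad M_k\cong T(x_k),\qquad Q/M_{k-1}\cong Q_{x_k};
\]
\item $Q\in\F(\Delta)$, and for all $x$ with $(Q:\nabla(x))\neq0$ the module $Y(x)$ is tilting and $Z(x)$ is injective.
\end{enumerate}
In this case $d_{x_1}=\dots=d_{x_l}$. If $B$ is right strongly quasihereditary, the conditions hold if and only if $Q\in\F(\Delta)$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:peel} shows that (1) implies (2). Assume (2) and take any $\nabla$-filtration $(M_k)$ of $Q$, with factors $\nabla(x_k)$. The nonzero $M_k$ have simple socle, so they are indecomposable. If $M_k$ is tilting, Lemma~\ref{lem:peel}(1) gives $M_k\cong T(x_k)$ and $M_{k-1}\cong Y(x_k)$, and so $M_{k-1}$ is tilting as well. By descending induction this holds for all $k$. Thus $x_1<\dots<x_l$, and by (Q3) we have $M_k=Q_{\leq x_k}$. This proves uniqueness.

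By Lemma~\ref{lem:peel}(2) and ascending induction, $Q/M_{k-1}$ is injective and has $Q_{x_k}$ as a summand. Consider the natural algebra homomorphisms
\[
\End_B(Q)\longrightarrow\End_B(Q/M_{k-1})\longrightarrow\End_B(\nabla(x_k)).
\]
The first is onto because $\Ext^1_B(Q,M_{k-1})=0$, and the second because $Q/M_{k-1}$ is injective. Since $\End_B(Q)$ is local, $Q/M_{k-1}$ is indecomposable and $d_{x_k}$ does not depend on $k$. The last assertion follows from Lemma~\ref{lem:strong}.
\end{proof}

In general, chains must be replaced by trees. Let $m$ be one of the matrices $t$, $q$. Denote by $\Gamma_m(x)$ the finite rooted tree, with vertices labelled by $\Phi$, whose root has label $x$ and in which every vertex with label $z$ has $m_{zy}$ children with label $y$, for each $y$. For a vertex $v$, the symbols $T(v)$, $Q_v$, $\nabla(v)$ refer to the label of $v$. An \emph{enumeration} is a list $v_1,\dots,v_l$ of all the vertices in which each vertex precedes its children. Let $\partial_k$ be the set of roots of the forest left after deleting $v_1,\dots,v_k$.

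\begin{thm}\label{thm:trees}
Let $B$ be right strongly quasihereditary and let $x\in\Phi$.
\begin{enumerate}
\item For every $\nabla$-filtration $T(x)=M_0\supset\dots\supset M_l=0$ there is an enumeration of $\Gamma_t(x)$ with $M_{k-1}/M_k\cong\nabla(v_k)$ and $M_k\cong\bigoplus_{v\in\partial_k}T(v)$.
\item For every $\nabla$-filtration $0=M_0\subset\dots\subset M_l=Q_x$ there is an enumeration of $\Gamma_q(x)$ with $M_k/M_{k-1}\cong\nabla(v_k)$ and $Q_x/M_k\cong\bigoplus_{v\in\partial_k}Q_v$.
\item In both cases every enumeration occurs, and the filtration is unique if and only if each vertex of the tree has at most one child.
\item Let $c=(1-q)^{-1}(1-t)$. There is an exact sequence
\[
0\longrightarrow\bigoplus_{y:\,c_{xy}<0}T(y)^{-c_{xy}}\longrightarrow\bigoplus_{y:\,c_{xy}>0}T(y)^{c_{xy}}\longrightarrow Q_x\longrightarrow0.
\]
\end{enumerate}
\end{thm}
\begin{proof}
For (1), suppose that $v_1,\dots,v_k$ have been chosen and that $M_k/M_{k+1}\cong\nabla(y)$. By Lemma~\ref{lem:peel}(1) and the Krull-Schmidt theorem, some $v_{k+1}\in\partial_k$ has label $y$, and $M_{k+1}$ arises from $M_k$ by replacing $T(v_{k+1})$ with $Y(y)$. The latter is the sum of the $T(w)$ over the children $w$ of $v_{k+1}$. This proves (1). Part (2) follows in the same way from Lemma~\ref{lem:peel}(2) and \eqref{eq:q}.

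Conversely, any $v\in\partial_k$ can be used to continue a filtration of $T(x)$, by taking the kernel of $M_k\to T(v)\to\nabla(v)$. Different vertices give different kernels. So every enumeration occurs, and a vertex with two children produces two filtrations. If there is no such vertex, the labels of any filtration increase strictly from the bottom to the top, and (Q3) gives uniqueness. For $Q_x$ one argues likewise with the submodules $\nabla(v)\subseteq Q_v\subseteq Q_x/M_k$. This proves (3).

By (Q4) and Lemma~\ref{lem:strong}(2), there is an exact sequence
\[
0\longrightarrow T_1\xrightarrow{\ f\ }T_0\xrightarrow{\ p\ }Q_x\longrightarrow0
\]
with $T_0$, $T_1$ tilting. After cancelling summands, $f$ lies in the radical of $\Mod B$. We claim that $T_0$ and $T_1$ have no common nonzero summand; the argument is the usual one for rigid objects (compare \cite[Proposition 2.5]{AIR}). Let $g:T_1\to T_0$ be any map. Then $pg$ extends along $f$ as $Q_x$ is injective, and the extension lifts along $p$ as $\Ext^1_B(T_0,T_1)=0$. So $pg=ph_0f$ for some $h_0$, whence $g=h_0f+fh_1$ for some $h_1$. Thus $g$ lies in the radical, which proves the claim.

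In the Grothendieck group, the columns of classes satisfy $[\nabla]=(1-t)[T]=(1-q)[Q]$. Hence $[T_0]-[T_1]=\sum_yc_{xy}[T(y)]$, and (4) follows.
\end{proof}

\begin{rem}
The hypothesis cannot be weakened. Suppose that every $T(x)$ has a $\nabla$-filtration with tilting terms, or that every $Q_x$ has one with injective quotients. Then $B$ is right strongly quasihereditary, by Lemmas~\ref{lem:peel} and~\ref{lem:strong}.
\end{rem}

\section{The possible multiplicities}\label{sec:range}

Let $B$ be right strongly quasihereditary. To compare $r$ and $t$, we read both from the same extension group. Fix $y<x$ and put
\[
E_{xy}:=\Ext^1_B(\nabla(x),\nabla(y)),\qquad\mathcal{M}:=\F(\{\nabla(z):y<z<x\}).
\]
Using Yoneda products, define subspaces of $E_{xy}$ by
\begin{align*}
U_{xy}&:=\sum_{M\in\mathcal{M}}\Hom_B(M,\nabla(y))\cdot\Ext^1_B(\nabla(x),M),\\
V_{xy}&:=\sum_{M\in\mathcal{M}}\Ext^1_B(M,\nabla(y))\cdot\Hom_B(\nabla(x),M).
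\end{align*}

\begin{lem}\label{lem:UV}
We have $\dim E_{xy}/U_{xy}=t_{xy}d_y$ and $\dim E_{xy}/V_{xy}=r_{xy}d_y$.
\end{lem}
\begin{proof}
We claim that, for $z\neq y$, every $g:T(z)\to\nabla(y)$ vanishes on $T(z)_{\leq y}$. It certainly vanishes on $T(z)_{<y}$. If the induced map $T(z)_{\leq y}/T(z)_{<y}\to\nabla(y)$ were nonzero, it would be a split epic by (Q3). By (Q1), the maps $g$ and $\psi_y$ would then factor through each other, and $T(y)$ would be a summand of $T(z)$ as in Lemma~\ref{lem:peel}. This proves the claim.

The connecting map $\delta:\Hom_B(Y(x),\nabla(y))\to E_{xy}$ is onto. Let $H$ be the space of maps $Y(x)\to\nabla(y)$ which vanish on $Y(x)_{\leq y}$. Write $Y(x)=T(y)^{t_{xy}}\oplus Y'$. By the claim, $H=\Hom_B(Y',\nabla(y))$, so $H$ has codimension $t_{xy}d_y$. The claim for $z=x$ gives $\Ker\delta\subseteq H$. A map in $H$ factors through $Y(x)/Y(x)_{\leq y}\in\mathcal{M}$, so $\delta(H)\subseteq U_{xy}$. Conversely, for $M\in\mathcal{M}$, each class in $\Ext^1_B(\nabla(x),M)$ is induced by a map $Y(x)\to M$, and this kills $Y(x)_{\leq y}$ because $M_{\leq y}=0$. Thus $\delta(H)=U_{xy}$, and the first formula follows.

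Similarly, $\delta':\Hom_B(\nabla(x),Z(y))\to E_{xy}$ is onto. Let $H'$ consist of the maps killing the socle of $\nabla(x)$, that is, of those with image in $Z(y)_{<x}$. Every map $\nabla(x)\to Q_z$ with $z\neq x$ kills the socle, and no nonzero map $\nabla(x)\to Q_x$ does. Hence $\Ker\delta'\subseteq H'$, and $H'$ has codimension $q_{yx}d_x=r_{xy}d_y$. As $Z(y)_{<x}\in\mathcal{M}$, we have $\delta'(H')\subseteq V_{xy}$. Conversely, for $M\in\mathcal{M}$, each class in $\Ext^1_B(M,\nabla(y))$ is induced by a map $M\to Z(y)$, whose image lies in $Z(y)_{<x}$. Thus $\delta'(H')=V_{xy}$.
\end{proof}

\begin{prop}\label{prop:necessary}
The matrices $r$ and $t$ satisfy \textup{(C1)} and \textup{(C2)}.
\end{prop}
\begin{proof}
Suppose that $r_{xz}=0$, and hence $q_{zx}=0$, for all $y<z<x$. For such $z$, all the labels in $\Gamma_q(z)$ are larger than $y$ and different from $x$. Let $I$ be the injective hull of $M\in\mathcal{M}$. It is a sum of modules $Q_z$ with $y<z<x$. By Theorem~\ref{thm:trees}, the $\nabla$-factors of $I$, and so those of $I/M$, have labels larger than $y$ and different from $x$. Therefore $(I/M)_{\leq x}\in\mathcal{M}$. Each class in $\Ext^1_B(\nabla(x),M)$ is a pullback along a map $\nabla(x)\to I/M$, and this map factors through $(I/M)_{\leq x}$. It follows that $U_{xy}\subseteq V_{xy}$, so $r_{xy}\leq t_{xy}$ by Lemma~\ref{lem:UV}.

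Now suppose that $t_{zy}=0$ for all $y<z<x$. For such $z$, the $\nabla$-factors of $T(z)$ have labels smaller than $x$ and different from $y$. Given $M\in\mathcal{M}$, take an exact sequence $0\to\Omega\to T_0\to M\to0$ as in (Q4). Then $\Omega/\Omega_{<y}\in\mathcal{M}$. Each class in $\Ext^1_B(M,\nabla(y))$ is a pushout along a map $\Omega\to\nabla(y)$, and this map factors through $\Omega/\Omega_{<y}$. So $V_{xy}\subseteq U_{xy}$ and $t_{xy}\leq r_{xy}$.
\end{proof}

In particular, the inclusions between tilting modules in \eqref{eq:chain} do not need (A2).

\begin{cor}
If $B$ is right strongly quasihereditary and $\Rad\Delta(x)\cong\Delta(y)$, then $T(y)$ is a direct summand of the submodule $Y(x)$ of $T(x)$.
\end{cor}
\begin{proof}
The only nonzero entry in row $x$ of $r$ is $r_{xy}=1$, so $t_{xy}\geq1$ by (C1).
\end{proof}

For the converse of Proposition~\ref{prop:necessary} we use the standardisation theorem of Dlab and Ringel (\cite[Theorem 2]{DR92}), in its dual form. It applies to modules $\Theta(1),\dots,\Theta(N)$ over any algebra such that $\End\Theta(x)=K$, $\Hom(\Theta(x),\Theta(y))=0$ for $x<y$, and $\Ext^1(\Theta(x),\Theta(y))=0$ for $x\leq y$. It yields a quasihereditary algebra and an equivalence of exact categories $\F(\Theta)\to\F(\nabla)$ sending $\Theta(x)$ to $\nabla(x)$. The idea of producing strongly quasihereditary algebras from triangular bimodules is due to Br\"ustle and Hille (\cite{BH}).

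\begin{thm}\label{thm:range}
Let $r$, $t$ be strictly lower triangular $N\times N$ matrices of nonnegative integers. They are the matrices of a right strongly quasihereditary $K$-algebra if and only if they satisfy \textup{(C1)} and \textup{(C2)}. The algebra can be chosen with all $d_x=1$.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Assume (C1) and (C2).

\emph{Step 1: a graded algebra.} Start with the quiver on $\Phi$ having $\min(r_{xy},t_{xy})$ arrows $x\to y$, all of degree one. For each pair $y<x$ we add new arrows of degree zero and mark some paths.

If $r_{xy}>t_{xy}$, then by (C1) there is $z$ with $y<z<x$ and $r_{xz}>0$. Take the largest one. By (C1) again $t_{xz}>0$, so we may pick an arrow $\xi:x\to z$ of degree one. Add $r_{xy}-t_{xy}$ arrows $h:z\to y$ and mark the paths $h\xi$.

If $t_{xy}>r_{xy}$, then by (C2) there is a smallest $z$ with $y<z<x$ and $t_{zy}>0$, and we may pick an arrow $\xi:z\to y$ of degree one. Add $t_{xy}-r_{xy}$ arrows $h:x\to z$ and mark the paths $\xi h$.

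The unmarked paths of length at least two span an ideal of the path algebra. Let $G=G_0\oplus G_1$ be the graded quotient, let $J:=\Rad G_0$, and write $G(x,y):=e_yGe_x$, with similar notation for subquotients. The marked paths of the first kind form a basis of $JG_1$, and those of the second kind form a basis of $G_1J$. Hence
\begin{equation}\label{eq:tops}
\dim\,(G_1/JG_1)(x,y)=t_{xy},\qquad\dim\,(G_1/G_1J)(x,y)=r_{xy}.
\end{equation}

\emph{Step 2: the modules $\Theta(x)$.} The algebra $\Lambda:=\left(\begin{smallmatrix}G_0&G\\0&G_0\end{smallmatrix}\right)$ has projective right modules $P_x^+$, $P_x^-$ with
\[
\Hom(P_x^{\pm},P_y^{\pm})=G_0(x,y),\quad\Hom(P_x^-,P_y^+)=G(x,y),\quad\Hom(P_x^+,P_y^-)=0.
\]
Extend the notation to finite lists $X$ of labels by taking direct sums and matrices. For $\gamma\in G_1(X,X)$, the map $1+\gamma:P_X^-\to P_X^+$ is injective, as one sees in degree zero. Let $M(X,\gamma)$ be its cokernel, a module of projective dimension at most one.

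The spaces of homomorphisms and of extensions from $M(X,\gamma)$ to $M(X',\gamma')$ are the kernel and the cokernel of
\[
G_0(X,X')^2\longrightarrow G(X,X'),\qquad(f^+,f^-)\longmapsto f^+(1+\gamma)-(1+\gamma')f^-.
\]
The component of degree zero is $f^+-f^-$. So they are also the kernel and the cokernel of
\begin{equation}\label{eq:complex}
G_0(X,X')\longrightarrow G_1(X,X'),\qquad f\longmapsto f\gamma-\gamma'f,
\end{equation}
and Yoneda products are induced by the multiplication of $G$. The extension given by $\eta\in G_1(X,X')$ has middle term $M\bigl(X'\oplus X,\left(\begin{smallmatrix}\gamma'&\eta\\0&\gamma\end{smallmatrix}\right)\bigr)$.

Put $\Theta(x):=M(x,0)$. Then
\[
\Hom_\Lambda(\Theta(x),\Theta(y))=G_0(x,y),\qquad\Ext^1_\Lambda(\Theta(x),\Theta(y))=G_1(x,y).
\]
By induction, every module in $\F(\Theta)$ is isomorphic to some $M(X,\gamma)$, where $X$ lists the labels of its factors.

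\emph{Step 3: the algebra $B$.} All the arrows decrease labels, so the standardisation theorem applies. We get a quasihereditary algebra $B$ with all $d_x=1$, and we identify $\F(\nabla)$ with $\F(\Theta)$. In the exact sequence
\[
\Ext^1_\Lambda(T(x),\Theta(y))\longrightarrow\Ext^1_\Lambda(Y(x),\Theta(y))\longrightarrow\Ext^2_\Lambda(\Theta(x),\Theta(y))
\]
the outer terms vanish. Thus $Y(x)$ is tilting, and $B$ is right strongly quasihereditary by Lemma~\ref{lem:strong}. By \eqref{eq:complex}, every product occurring in the definition of $U_{xy}$ lies in
\[
\sum_{y<z<x}G_0(z,y)\,G_1(x,z)=(JG_1)(x,y),
\]
and the modules $M=\Theta(z)$ already give all of this space. Likewise $V_{xy}=(G_1J)(x,y)$. By Lemma~\ref{lem:UV} and \eqref{eq:tops}, the matrices of $B$ are $r$ and $t$.
\end{proof}

\begin{ex}
Let $B$ be the path algebra of the quiver with one arrow $2\to1$ and $n\geq2$ arrows $2\to3$. Then $\Rad\Delta(2)=\Delta(1)$, while $\Delta(1)$ and $\Delta(3)$ are simple. So (A1) holds and $r$ does not depend on $n$. However $Y(3)\cong T(1)^n$, so $T(3)$ has several $\nabla$-filtrations and embeds in no indecomposable injective module.
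\end{ex}

\section{Ultra strongly quasihereditary algebras}\label{sec:usq}

We now locate Conde's algebras among the right strongly quasihereditary ones, and then classify them. In the next theorem, the equivalence of (1) and (2) is due to Conde (\cite{Cth}), as is the fact that (1) implies the other statements (\cite{C}). The new points are that each of (3), (4) and (5) implies (1). We include all the proofs.

\begin{thm}\label{thm:char}
For a quasihereditary algebra $B$ the following are equivalent:
\begin{enumerate}
\item $B$ is ultra strongly quasihereditary;
\item $B$ is right strongly quasihereditary and satisfies \textup{(A2)};
\item $B$ is right strongly quasihereditary, $t=r=q^{\mathsf T}$, and this matrix has all row and column sums at most one;
\item every $Q_x$ is isomorphic to some $T_0/T_1$, with $T_0$, $T_1$ tilting and $T_0$ injective;
\item both $B$ and $\R(B)\op$ satisfy \textup{(A1)}.
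\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2), let $y\in\Phi$, and let $L_z$ be a simple submodule of $\Delta(y)$. Then $L_z\in\F(\Delta)$, so $\Delta(z)$ is simple and $Q_z\in\F(\Delta)$. By (Q2), $\nabla(y)$ occurs in $Q_z$. By Proposition~\ref{prop:local}, any indecomposable injective tilting module in which $\nabla(y)$ occurs is the injective hull of $T(y)$. So the chains $x_1<\dots<x_l$ of Proposition~\ref{prop:local} partition $\Phi$. Along each chain $d_x$ is constant, $Y(x_k)\cong T(x_{k-1})$ and $Z(x_k)\cong Q_{x_{k+1}}$, with $Y(x_1)=Z(x_l)=0$. This gives (3).

Assume (3). The nonzero entries of $r$ split $\Phi$ into chains $x_1<\dots<x_l$, with $\Rad\Delta(x_k)\cong\Delta(x_{k-1})$ and $\Delta(x_1)$ simple. Moreover
\[
[Q_{x_k}]=\sum_{j\geq k}[\nabla(x_j)]=[T(x_l)]-[T(x_{k-1})].
\]
Theorem~\ref{thm:trees}(4) gives $Q_{x_1}\cong T(x_l)$ and $Q_{x_k}\cong T(x_l)/T(x_{k-1})$. Hence (1) and (4) hold.

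Assume (4). Since the classes $[Q_x]$ span the Grothendieck group, every $T(y)$ is a summand of one of the modules $T_0$, $T_1$. So $T(y)$ has injective dimension at most one and embeds in an injective tilting module. By (Q4) and induction on $y$, each $\nabla(y)$ has injective dimension at most one, so $B$ is right strongly quasihereditary. If $\Delta(y)$ is simple, then it embeds in $T(y)$, and therefore $Q_y$ is tilting. This gives (2).

It remains to compare (3) and (5). In either case $B$ is right strongly quasihereditary. Applying $D\Hom_B(T,-)$ to the sequences in (Q4) shows that $\R(B)\op$ is right strongly quasihereditary, that its matrix $q$ is our $t$, and that the numbers $d_x$ are unchanged. Its matrix $r$ is therefore given by
\[
r'_{yx}=t_{xy}d_y/d_x.
\]
Axiom (A1) says that the row sums of $r$ are at most one. If (3) holds, then $r'=q=r^{\mathsf T}$, and (5) follows. Assume (5). Each row of $r$ has at most one nonzero entry, so (C1) gives $r\leq t$ entrywise. Each column of $t$ has at most one nonzero entry, so (C2) gives $t\leq r$. Thus $t=r$ and $q=r'$. Finally, $q^{\mathsf T}$ and $r$ have the same support and entries in $\{0,1\}$, so they are equal. This gives (3).
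\end{proof}

Condition (5) is symmetric in $B$ and $\R(B)\op$. So one of these algebras is ultra strongly quasihereditary whenever the other one is, as was shown in \cite[\S6]{C}.

The following is a special case of Coulembier's semisimple systems of ideals (\cite[Definition 1]{Cou}).

\begin{defi}
A \emph{complete system of ideals} of length $N$ in an algebra $A$ is a family $\mathbf{I}=(I_{xy})_{1\leq x,y\leq N+1}$ of two-sided ideals such that
\begin{enumerate}
\item $I_{xy}I_{yz}\subseteq I_{xz}$ for all $x$, $y$, $z$, and $I_{xy}=A$ for $x\geq y$;
\item $I_{1,N+1}=0$, and $A/I_{x,x+1}$ is a division algebra for $1\leq x\leq N$.
\end{enumerate}
\end{defi}

By (1), the ideal $I_{xy}$ increases with $x$ and decreases with $y$. As in \cite{Cou}, matrix multiplication makes
\[
\mathcal{A}(A,\mathbf{I}):=\bigoplus_{1\leq x,y\leq N}I_{xy}/I_{x,N+1}
\]
into an algebra. We denote its diagonal idempotents by $\varepsilon_1,\dots,\varepsilon_N$.

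In the other direction, let $B$ be ultra strongly quasihereditary and let $Q$ be the direct sum of those $Q_x$ for which $\Delta(x)$ is simple. Define
\begin{equation}\label{eq:invariant}
A_B:=\End_B(Q),\qquad(\mathbf{I}_B)_{xy}:=\{a\in A_B:a(Q_{<y})\subseteq Q_{<x}\}.
\end{equation}

\begin{thm}\label{thm:class}
The assignments $B\mapsto(A_B,\mathbf{I}_B)$ and $(A,\mathbf{I})\mapsto\mathcal{A}(A,\mathbf{I})\op$ are mutually inverse bijections between
\begin{enumerate}
\item ultra strongly quasihereditary algebras with labels $1<\dots<N$, up to label-preserving Morita equivalence;
\item algebras with a complete system of ideals of length $N$, up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mathbf{I}$ be a complete system in $A$ and put $C:=\mathcal{A}(A,\mathbf{I})$. The quasihereditary structure of $C$ was found in \cite[Lemmas 3.4.2, 4.3.2, Theorem 5.1.2]{Cou}; we recall what we need. The inclusions of ideals give a chain of projective modules
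\[
P:=C\varepsilon_1\supseteq C\varepsilon_2\supseteq\dots\supseteq C\varepsilon_{N+1}:=0,
\]
with factors $W_y:=C\varepsilon_y/C\varepsilon_{y+1}=\bigoplus_xI_{xy}/I_{x,y+1}$. We have $\varepsilon_xW_y=0$ for $x>y$. Also $W_y$ is generated by $\varepsilon_yW_y=A/I_{y,y+1}$, which is a simple $\varepsilon_yC\varepsilon_y$-module. Hence $W_y$ has a simple top $S_y$, and $\varepsilon_y$ kills its radical. If $S$ is simple and $y$ is the largest index with $\varepsilon_yS\neq0$, then $S$ is a quotient of $W_y$. So $S_1,\dots,S_N$ are the distinct simple $C$-modules, and Lemma~\ref{lem:recognise} applies.

For $y<N$, the space $\Ext^1_C(W_y,P)$ is the cokernel of the natural map $A/I_{y,N+1}\to A/I_{y+1,N+1}$, so it is zero; and $W_N$ is projective. Thus $P$ is tilting. Over the right strongly quasihereditary algebra $B:=C\op$, the module $DP$ is therefore injective and tilting, and every $\nabla(y)$ occurs in it. If $\Delta(y)$ is simple, then $Q_y$ is a summand of $DP$ by (Q2). So $B$ is ultra strongly quasihereditary by Theorem~\ref{thm:char}.

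We now recover $(A,\mathbf{I})$ from $B$. If $Q_y$ is a summand of $DP$, then $L_y\in\F(\Delta)$, so $\Delta(y)$ is simple. Further, $\End_B(DP)=\varepsilon_1C\varepsilon_1=A$. This algebra is basic: as $I_{12}I_{23}\cdots I_{N,N+1}=0$, each of its maximal ideals is one of the $I_{x,x+1}$. Hence $DP$ is the module $Q$ in \eqref{eq:invariant}, and $A_B=A$. The submodule $Q_{<y}$ is the annihilator of $C\varepsilon_y\subseteq P$. So $a\in A$ lies in $(\mathbf{I}_B)_{xy}$ if and only if right multiplication by $a$ maps $C\varepsilon_x$ into $C\varepsilon_y$, that is, $I_{zx}a\subseteq I_{zy}$ for all $z$. This holds if $a\in I_{xy}$, and the case $z=x$ gives the converse. Thus $\mathbf{I}_B=\mathbf{I}$.

Now let $B$ be any ultra strongly quasihereditary algebra, and write $(A,\mathbf{I})$ for $(A_B,\mathbf{I}_B)$. By the proof of Theorem~\ref{thm:char}, each $\nabla(x)$ occurs exactly once in $Q$. By Proposition~\ref{prop:local}, $Q_{<x}$ is tilting, and $Q/Q_{<x}$ is injective with $Q_x$ as a summand. The $I_{xy}$ are ideals since every endomorphism preserves the $Q_{<x}$. Condition (1) of the definition and the equality $I_{1,N+1}=0$ are clear.

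Any map $Q_{<y'}\to Q/Q_{<x}$ lifts to a map $Q_{<y'}\to Q$ by (Q1), and this extends to an endomorphism of $Q$. Consequently, for $x\leq x'$ and $y\leq y'$,
\begin{equation}\label{eq:homs}
\Hom_B(Q_{<y'}/Q_{<y},\,Q_{<x'}/Q_{<x})\cong(I_{xy}\cap I_{x'y'})/I_{xy'},
\end{equation}
compatibly with composition. In particular $A/I_{x,x+1}\cong\End_B(\nabla(x))$, so $\mathbf{I}$ is a complete system. Taking $x'=y'=N+1$, we see that the injective cogenerator $\widehat Q:=\bigoplus_{x=1}^NQ/Q_{<x}$ has endomorphism algebra $\mathcal{A}(A,\mathbf{I})$. So $D\Hom_B(-,\widehat Q)$ is an equivalence from $\Mod B$ to $\Mod\mathcal{A}(A,\mathbf{I})\op$. It preserves labels, since $y$ is the largest $x$ with $\Hom_B(L_y,Q/Q_{<x})\neq0$.
\end{proof}

The formulas of \cite{Cou} for tilting modules and Ringel duals therefore apply to every ultra strongly quasihereditary algebra. We record the $\Delta$-multiplicities of the modules in \eqref{eq:chain}.

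\begin{cor}
Let $B$ correspond to $(A,\mathbf{I})$, and let $f_y\in A$ be the projection onto the indecomposable summand of $Q$ in which $\nabla(y)$ occurs. Then $(T(y):\Delta(x))$ is the length of the $A$-module $I_{x+1,y+1}f_y/I_{x,y+1}f_y$.
\end{cor}
\begin{proof}
We have $T(y)\cong f_yQ_{<y+1}$, so by \eqref{eq:homs} this module is $\Hom_B(T(y),\nabla(x))$. It is a vector space over $A/I_{x,x+1}$. Now use (Q2).
\end{proof}

\section{The Ringel dual}\label{sec:dual}

In this section $K$ is algebraically closed, so all $d_x=1$. We call $B$ \emph{Ringel selfdual} if there is an equivalence $\Mod B\to\Mod\R(B)$ which matches the standard modules up to a permutation of the labels. By (Q1) and (Q2) it then matches the costandard modules too.

Call $B$ \emph{two-sided} if both $B$ and $B\op$ are ultra strongly quasihereditary, for the given order. A Ringel selfdual ultra strongly quasihereditary algebra is two-sided, because $\R(B)\op$ is ultra strongly quasihereditary (compare \cite[Corollary 4.5]{Ts}). We shall classify all two-sided algebras.

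\subsection{The algebra of a shape}
A \emph{shape} $\lambda=(\Phi,\sigma,\tau)$ is a finite set with two injective nilpotent partial maps to itself such that $\sigma\tau=\tau\sigma$, the domains being equal as well. Its \emph{dual} is the shape $\lambda^*:=(\Phi,\tau^{-1},\sigma^{-1})$. A module with an undefined label is understood to be zero.

Consider the quiver on $\Phi$ with an arrow $\alpha:x\to\sigma x$ whenever $\sigma x$ is defined, and an arrow $\beta:\tau x\to x$ whenever $\tau x$ is defined. There is a path $\beta\alpha$ from $x$ to $y$ exactly when $\sigma x=\tau y$. In this situation the equations $x=\tau w$ and $y=\sigma w$ are equivalent. Let $B(\lambda)$ be the path algebra modulo the following relations, one for each such path:
\[
\beta\alpha=\begin{cases}\alpha\beta&\text{if }x=\tau w\text{ for some }w,\\0&\text{otherwise.}\end{cases}
\]
The words $\beta\alpha$ do not overlap and the rewriting process terminates. By the diamond lemma (\cite{Ber}), the paths $\alpha^a\beta^b$ form a basis of $B(\lambda)$. Note that $B(\lambda)\op\cong B(\Phi,\tau,\sigma)$.

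All long words in $\sigma$, $\tau$ are nowhere defined. Hence $\Phi$ has a total order in which $\sigma x<x$ and $\tau x<x$ whenever these are defined.

\begin{prop}\label{prop:shape}
For any such order, $B(\lambda)$ is two-sided, with $\Rad\Delta(x)\cong\Delta(\sigma x)$ and $\nabla(x)/L_x\cong\nabla(\tau x)$.
\end{prop}
\begin{proof}
Right multiplication by $\beta$ gives a monic $P_{\tau^{-1}y}\to P_y$, whose cokernel has as a basis the paths $\alpha^a$ starting at $y$. By Lemma~\ref{lem:recognise}, the algebra is quasihereditary and this cokernel is $\Delta(y)$. Its radical is a quotient of $P_{\sigma y}$ with composition factors $L_{\sigma y},L_{\sigma^2y},\dots$, so it is $\Delta(\sigma y)$. The same argument applies to the opposite algebra. Thus (A1) holds on both sides.

By symmetry, it remains to verify (A2) for $B(\lambda)\op$. That is, we must show that $\Ext^1(\Delta(y),P_x)=0$ for all $y$ when $\tau x$ is undefined. We may assume that $y=\tau w$, since otherwise $\Delta(y)$ is projective. The group is then the cokernel of left multiplication $\beta:e_yP_x\to e_wP_x$. Let $\alpha^a\beta^b$ be a path from $x$ to $w$, so that $x=\tau^bv$ and $w=\sigma^av$ for some $v$. As $y=\tau\sigma^av=\sigma^a\tau v$, the element $\tau v$ is defined. So $v\neq x$ and $b\geq1$. Now $\alpha^a\beta^{b-1}$ is a path from $x$ to $y$, and the relations give $\beta\alpha^a\beta^{b-1}=\alpha^a\beta^b$.
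\end{proof}

\begin{thm}\label{thm:twosided}
Let $B$ be basic and two-sided. Define partial maps by $\Rad\Delta(x)\cong\Delta(\sigma x)$ and $\nabla(x)/L_x\cong\nabla(\tau x)$. Then $\lambda=(\Phi,\sigma,\tau)$ is a shape, and there are label-preserving isomorphisms
\[
B\cong B(\lambda),\qquad\R(B)\cong B(\lambda^*).
\]
\end{thm}
\begin{proof}
Both maps decrease labels, so they are nilpotent. Theorem~\ref{thm:char}, applied to $B$ and to $B\op$, shows that they are injective and that there are exact sequences
\begin{gather*}
0\longrightarrow T(\sigma x)\xrightarrow{\ \iota_x\ }T(x)\longrightarrow\nabla(x)\longrightarrow0,\\
0\longrightarrow\Delta(x)\longrightarrow T(x)\xrightarrow{\ \pi_x\ }T(\tau x)\longrightarrow0.
\end{gather*}
Let $\sigma$, $\tau$ act linearly on the Grothendieck group through the basis $[L_x]$. Then $[\Delta(x)]=(1-\sigma)^{-1}[L_x]$ and $[\nabla(x)]=(1-\tau)^{-1}[L_x]$. The two families of sequences give
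\[
(1-\tau)^{-1}(1-\sigma)^{-1}[L_x]=[T(x)]=(1-\sigma)^{-1}(1-\tau)^{-1}[L_x].
\]
Hence $\sigma\tau=\tau\sigma$, and $\lambda$ is a shape.

Regard $\iota_x$ as the inclusion of $T(x)_{<x}$. We claim that $\pi_x$ restricts to an epic $T(\sigma x)\to T(\sigma\tau x)$ with kernel $\Delta(\sigma x)$. The kernel of the restriction is $\Delta(x)\cap T(x)_{<x}=\Rad\Delta(x)$, as required. To find the image we may assume that $\tau x$ is defined. Then
\[
T(\tau x)/\pi_x(T(\sigma x))\cong T(x)/(\Delta(x)+T(\sigma x))\cong\nabla(x)/L_x\cong\nabla(\tau x).
\]
The kernel of any epic $T(\tau x)\to\nabla(\tau x)$ contains $T(\tau x)_{<\tau x}=T(\sigma\tau x)$, and equals it for dimension reasons. This proves the claim. We now keep $\pi_x$ for $x\notin\Ima\sigma$, and redefine $\pi_{\sigma x},\pi_{\sigma^2x},\dots$ by successive restriction. Then
\[
\pi_x\iota_x=\iota_{\tau x}\pi_{\sigma x}
\]
whenever $\sigma x$ and $\tau x$ are defined, the right hand side being zero if $\sigma\tau x$ is not.

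The quiver of $B(\lambda^*)$ has arrows $\alpha:\tau x\to x$ and $\beta:x\to\sigma x$. By the last identity, $\alpha\mapsto\pi_x$ and $\beta\mapsto\iota_x$ define a homomorphism $B(\lambda^*)\to\End_B(T)\op$. The basis paths $\alpha^a\beta^b$ from $y$ to $x$ correspond to the elements $z$ of the form $z=\tau^ax=\sigma^by$, and they are sent to the composites
\[
T(x)\twoheadrightarrow T(z)\hookrightarrow T(y).
\]
These have distinct nonzero images, which form a chain, so they are linearly independent. Their number is $\sum_z(T(x):\Delta(z))(T(y):\nabla(z))$, which is the dimension of $\Hom_B(T(x),T(y))$ by (Q2). Thus $\R(B)\cong B(\lambda^*)$.

By Proposition~\ref{prop:shape}, the algebra $\R(B)$ with the reverse order is two-sided and has shape $\lambda^*$. Applying what we have proved to $\R(B)$, we get $B\cong\R(\R(B))\cong B(\lambda^{**})=B(\lambda)$.
\end{proof}

\subsection{Skew diagrams}
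It remains to list the shapes. Call $\lambda$ \emph{connected} if its quiver is. By a \emph{skew diagram} we mean a set
\[
S=\{(i,j)\in\Z^2:j\in J,\ a_j\leq i\leq b_j\},
\]
where $J$ is a nonempty interval of $\Z$ and the integers $a_j\leq b_j$ satisfy
\begin{equation}\label{eq:skew}
a_{j+1}\leq a_j\leq b_{j+1}\leq b_j\qquad(j,\,j+1\in J).
\end{equation}
Let $\sigma$ add $(1,0)$ and let $\tau$ add $(0,1)$, whenever the result lies in $S$. These partial maps commute by \eqref{eq:skew}. If $S$ is finite, it is a connected shape, which we call \emph{planar}. If $S$ is invariant under translation by $(-m,n)$, with $m,n\geq1$, then $S/\Z(-m,n)$ is a connected shape, which we call \emph{cylindric} (see \cite{McN}). The planar case of the next lemma is due to Szczesny (\cite{Sz}).

\begin{lem}\label{lem:shapes}
Every connected shape is planar or cylindric. It determines $S$ up to translation and, in the cylindric case, the pair $(m,n)$.
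\end{lem}
\begin{proof}
On $\Phi\times\Z^2$ put $\sigma(x,u)=(\sigma x,u+(1,0))$ and $\tau(x,u)=(\tau x,u+(0,1))$. The group $\Z^2$ permutes the connected components transitively. Let $S$ be one of them and let $H$ be its stabiliser, so that $\lambda\cong S/H$.

Call the maximal $\sigma$-strings of $S$ rows; they are finite. The identity $\tau\sigma^k=\sigma^k\tau$ shows that if $\tau$ is defined somewhere on a row, then it is defined exactly on an initial segment, and maps this onto a final segment of a single row. Together with the injectivity of $\tau$, it also shows that at most one row is mapped into a given row. As $S$ is connected, its rows form a sequence with consecutive second coordinates. So the projection to $\Z^2$ identifies $S$ with a skew diagram.

If $H=0$, then $\lambda$ is planar. Suppose $H\neq0$. Since the rows are finite, $H$ contains no nonzero horizontal vector, so it is generated by some $(-m,n)$ with $n\geq1$. We have $m\geq0$ by \eqref{eq:skew}. If $m=0$, then $S$ contains a whole column, which is impossible as $\tau$ is nilpotent. So $\lambda$ is cylindric. Finally, when applied to a planar or cylindric shape, this construction returns its diagram, up to translation, and its defining period.
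\end{proof}

\begin{cor}\label{cor:selfdual}
The basic Ringel selfdual ultra strongly quasihereditary algebras are exactly the algebras $B(\lambda)$ with $\lambda\cong\lambda^*$. For connected $\lambda$, this condition holds if and only if the diagram $S$ is a translate of $\rho(S)$, where $\rho(i,j)=(-j,-i)$.
\end{cor}
\begin{proof}
Such an algebra is two-sided, and its shape is preserved by equivalences which match standard modules. So the first assertion follows from Proposition~\ref{prop:shape} and Theorem~\ref{thm:twosided}.

The diagram of $\lambda^*$ is $\rho(S)$, and in the cylindric case the period $(-m,n)$ is replaced by $(-n,m)$. If $S$ is a translate of $\rho(S)$, then both vectors preserve $S$. As the rows are finite they are proportional, so $m=n$. Now apply Lemma~\ref{lem:shapes}.
\end{proof}

\begin{ex}
For $L\geq2$, the strip $1\leq i+j\leq L$ with period $(-n,n)$ gives the Auslander algebra of the connected selfinjective Nakayama algebra with $n$ simple modules and Loewy length $L$. These are the Ringel selfdual ADR algebras of \cite[Theorem C]{CE}. There are many other symmetric diagrams, for instance any square, or the region
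\[
\{(i,j):0\leq i,j\leq k,\ |i+j-k|\leq s\},\qquad1\leq s\leq k.
\]
Each of them gives a Ringel selfdual ultra strongly quasihereditary algebra.
\end{ex}

\end{document}
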